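\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\mad}{mad}

\title{Odd coloring of sparse graphs by counting edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper coloring of a graph is {\it odd} if every non-empty neighborhood contains some color an odd number of times.
Settling a conjecture of Cranston for $c\ge7$, Cho, Choi, Kwon, and Park proved that a graph with maximum average degree at most $\frac{4c}{c+2}$ is odd $c$-colorable if it does not contain the $1$-subdivision of $K_{c+1}$.

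We give a simpler proof, which uses no discharging, no recoloring, and no case analysis.
It consists of greedily coloring one vertex, counting edges once, and applying Brooks' Theorem when the count is tight.
The same count proves the proper conflict-free version of the theorem.
A weighted count covers $c\in\{5,6\}$, and also gives a short proof that planar graphs of girth at least $5$ are odd $6$-colorable.
\end{abstract}

\section{Introduction}

We consider only finite simple graphs.
Given a coloring of the neighbors of a vertex $u$, an {\it odd color} of $u$ is a color used on an odd number of them.
Following Petru\v sevski and \v Skrekovski~\cite{PS}, we call a proper $c$-coloring an {\it odd $c$-coloring} if it gives every non-isolated vertex an odd color.
We write $\chi_o(G)$ for the least $c$ for which a graph $G$ has such a coloring, and $\mad(G)$ for the largest average degree of a non-empty subgraph of $G$.

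Let $K^*_{c+1}$ denote the $1$-subdivision of $K_{c+1}$, in which each edge is replaced by a path of length two.
An odd coloring must use different colors on the two neighbors of a vertex of degree $2$, so $K^*_{c+1}$ has no odd $c$-coloring.
Its maximum average degree is $\frac{4c}{c+2}$, and Cranston proposed that $c$ colors suffice for all sparser graphs.

\begin{conjecture}[\cite{Cranston}, as stated in \cite{CCKP}]\label{conj}
Let $c\ge4$. Every graph $G$ with $\mad(G)<\frac{4c}{c+2}$ has an odd $c$-coloring.
\end{conjecture}

Cranston~\cite{Cranston} proved the cases $c\in\{5,6\}$.
Cho, Choi, Kwon, and Park~\cite{CCKP} pointed out that the case $c=4$ fails, for instance for the $5$-cycle, and settled all remaining cases with the following theorem.

\begin{theorem}[\cite{CCKP}]\label{thm:mad}
Let $c\ge7$, and let $G$ be a graph with $\mad(G)\le\frac{4c}{c+2}$.
If $\chi_o(G)>c$, then $K^*_{c+1}$ is a subgraph of $G$.
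\end{theorem}

Their proof considers a smallest counterexample.
A reducibility lemma is obtained by deleting a vertex together with its neighbors of degree $2$, extending a coloring in stages, and repairing it by recoloring.
A discharging argument, with cases according to degree, then shows that the counterexample is the $1$-subdivision of a regular graph.
That graph is colored by Brooks' Theorem followed by one more extension.
The strengthenings by Cho et al.~\cite{CCKPpcf} and by Wang and Yang~\cite{WY} rest on reducibility lemmas of the same kind.

We give a simpler proof of Theorem~\ref{thm:mad}.
The graph $G$ stays fixed, and we minimize only the set of vertices to be colored.
An uncolored vertex still imposes its parity condition on its neighbors.
As a result, the only extension we need is to a single vertex, and that vertex's own parity condition requires no attention.
This yields one linear inequality, valid for vertices of every degree, and summing it proves the theorem.

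Partial colorings that respect the conditions of uncolored vertices are not new.
They underlie the greedy colorings of Hickingbotham~\cite{Hick} and Liu~\cite{Liu}.
Our definition is closest to the admissible colorings of Dai, Ouyang, and Pirot~\cite{DOP}, who count forbidden colors in the same way to bound $\chi_o$ in terms of the maximum degree.
Treating the case of equality by Brooks' Theorem is due to Cranston~\cite{Cranston}.
Our contribution is the observation that the greedy inequality, summed over a minimal uncolorable set, already gives the exact threshold $\frac{4c}{c+2}$.

Three more known results follow with little extra work; none of them is needed for Theorem~\ref{thm:mad}.
A proper coloring is {\it conflict-free}~\cite{FLRS} if every non-empty neighborhood contains some color exactly once.

\begin{theorem}[\cite{CCKPpcf}]\label{thm:pcf}
Let $c\ge7$, and let $G$ be a graph with $\mad(G)\le\frac{4c}{c+2}$.
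If $G$ has no proper conflict-free $c$-coloring, then $K^*_{c+1}$ is a subgraph of $G$.
\end{theorem}

\begin{theorem}[\cite{WY}]\label{thm:five}
Let $c\ge5$, and let $G$ be a graph with $\mad(G)\le\frac{4c}{c+2}$.
Then $\chi_o(G)>c$ if and only if $G$ contains a copy of $K^*_{c+1}$ whose subdividing vertices have degree $2$ in $G$.
\end{theorem}

\begin{theorem}[\cite{CCKP}]\label{thm:planar}
If $G$ is planar and has girth at least $5$, then $\chi_o(G)\le6$.
\end{theorem}

Section~\ref{sec:key} contains the key lemma, and Section~\ref{sec:mad} completes the proof of Theorem~\ref{thm:mad}.
Theorems~\ref{thm:pcf}--\ref{thm:planar} are derived in Section~\ref{sec:more}, and Section~\ref{sec:future} discusses what the method leaves untouched.

\section{Preliminaries and a key lemma}\label{sec:key}

Fix a graph $G$ and a positive integer $c$.
The neighborhood $N(v)$ and the degree $d(v)$ of a vertex $v$ are always taken in $G$.
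For $S\subseteq V(G)$, let $G[S]$ be the subgraph induced by $S$, and let $d_S(v)=|N(v)\cap S|$.
The only coloring result we quote is Brooks' Theorem~\cite{Brooks}: {\it for $c\ge3$, a graph with maximum degree at most $c$ and no $K_{c+1}$ subgraph has a proper $c$-coloring.}

A vertex $u$ of $G$, which may or may not lie in $S$, is {\it enclosed} by $S$ if $d(u)$ is positive and even and $N(u)\subseteq S$.
A {\it good coloring} of $S$ is a proper $c$-coloring of $G[S]$ that gives an odd color to every vertex enclosed by $S$.
An {\it obstruction} is an inclusion-minimal set with no good coloring.
Obstructions are non-empty, since the empty coloring is good.

A vertex of odd degree has an odd color however its neighbors are colored, so a good coloring of $V(G)$ is an odd $c$-coloring of $G$.
Thus $G$ has an obstruction whenever $\chi_o(G)>c$.

\begin{lemma}\label{lem:key}
Let $S$ be an obstruction, and let $X$ be the set of vertices enclosed by $S$.
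Then $d_S(v)+d_X(v)\ge c$ for every $v\in S$.
\end{lemma}

\begin{proof}
Take a good coloring of $S\setminus\{v\}$ and try to extend it to $v$.
Properness forbids at most $d_S(v)$ colors.
Each vertex of $X\setminus N(v)$, including $v$ itself if $v\in X$, is enclosed by $S\setminus\{v\}$, so it has an odd color whatever we choose.
A vertex $u\in X\cap N(v)$ is left with no odd color only if $v$ receives the unique color used an odd number of times on $N(u)\setminus\{v\}$, so its parity condition forbids at most one color.
Since $S$ has no good coloring, all $c$ colors are forbidden.
\end{proof}

\section{Graphs with maximum average degree at most \texorpdfstring{$\frac{4c}{c+2}$}{4c/(c+2)}}\label{sec:mad}

\begin{proof}[Proof of Theorem~\ref{thm:mad}]
Let $S$ be an obstruction, let $X$ be the set of vertices it encloses, and let $T=X\setminus S$.
Lemma~\ref{lem:key} and the definition of $X$ give
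\begin{equation}\label{eq:local}
2d_S(v)+d_T(v)\ge c\ \text{ for } v\in S,
\qquad
d_S(u)\ge2\ \text{ for } u\in T.
\end{equation}
Let $a$ be the number of edges inside $S$, and let $b$ be the number of edges between $S$ and $T$.
Summing \eqref{eq:local} gives $c|S|\le4a+b$ and $2|T|\le b$.
The subgraph on $S\cup T$ formed by these $a+b$ edges has average degree at most $\frac{4c}{c+2}$, so
\begin{equation}\label{eq:count}
(c+2)(a+b)\ \le\ 2c|S|+2c|T|\ \le\ 8a+(c+2)b.
\end{equation}
Since $c+2>8$, we get $a=0$.

Hence equality holds throughout \eqref{eq:count}, and therefore in \eqref{eq:local}: each vertex of $S$ has exactly $c$ neighbors in $T$, and each vertex of $T$ has exactly two neighbors in $S$.
Also $X=T$, as no vertex of $S$ has a neighbor in $S$.
Let $F$ be the graph on $S$ in which two vertices are adjacent if they have a common neighbor in $T$.
Then $F$ has maximum degree at most $c$, and a proper $c$-coloring of $F$ would be a good coloring of $S$.
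By Brooks' Theorem, $F$ contains $K_{c+1}$.
Distinct edges of this clique come from distinct vertices of $T$, so $G$ contains $K^*_{c+1}$.
\end{proof}

\begin{remark}
If $\mad(G)<\frac{4c}{c+2}$, then the first inequality in \eqref{eq:count} is strict, which is already a contradiction.
So Conjecture~\ref{conj} for $c\ge7$ does not need Brooks' Theorem.

In contrast, any proof of Theorem~\ref{thm:mad} must use or reprove Brooks' Theorem for $c\ge7$.
Indeed, let $F$ have maximum degree at most $c$ and no $K_{c+1}$, and let $G$ be its $1$-subdivision, which then contains no $K^*_{c+1}$.
A subgraph of $G$ with $m$ edges has at least $\frac mc+\frac m2$ vertices, so $\mad(G)\le\frac{4c}{c+2}$.
Theorem~\ref{thm:mad} gives an odd $c$-coloring of $G$, and this restricts to a proper $c$-coloring of $F$.
\end{remark}

\section{Conflict-free colorings, fewer colors, and planar graphs}\label{sec:more}

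For conflict-free colorings only the definitions change.
We use the condition maintained by the greedy coloring in~\cite{Hick}.

\begin{proof}[Proof of Theorem~\ref{thm:pcf}]
In this proof only, call a proper $c$-coloring of $G[S]$ good if, for every $u\in V(G)$ with $d_S(u)\ge1$, some color is used exactly once on $N(u)\cap S$.
Let $S$ be a minimal set with no good coloring, and let $X=\{u\in V(G): d_S(u)\ge2\}$.

Let $v\in S$, and take a good coloring of $S\setminus\{v\}$.
For each $u\in X\cap N(v)$, reserve a color used exactly once on $N(u)\cap(S\setminus\{v\})$.
Every other neighbor of $v$ has $v$ as its only neighbor in $S$.
So coloring $v$ with a color that is neither reserved nor used on $N(v)\cap S$ would give a good coloring of $S$.
Hence $d_S(v)+d_X(v)\ge c$.
Thus \eqref{eq:local} holds for $T=X\setminus S$, and the rest of the proof of Theorem~\ref{thm:mad} applies word for word.
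\end{proof}

We now return to the definitions of Section~\ref{sec:key}.
Let $c\ge5$, let $S$ be an obstruction, and let $X$ be the set of vertices it encloses.
Partition the vertices of $H=G[S\cup X]$ into
\[
A=S\setminus X,\qquad B=S\cap X,\qquad T=X\setminus S.
\]
No vertex of $X$ has a neighbor in $T$, so the edges of $H$ are of four types according to their ends.
We weight them as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
\text{type of } e & AA & AB & BB & AT\\ \hline
w(e) & \frac2c & \frac2c+\frac14 & \frac12 & \frac1c+\frac12
\end{array}
\]

\begin{claim}\label{clm:weight}
Each component $K$ of $H$ has minimum degree at least $2$ and satisfies $\sum_{e\in E(K)}w(e)\ge|V(K)|$.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:key}, each vertex of $S$ has at least $\frac c2>2$ neighbors in $H$.
Each vertex of $X$ has positive even degree in $H$, so each vertex of $B$ has degree at least $4$.
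Using Lemma~\ref{lem:key} again for the vertices of $A$, we obtain
\[
\frac{d_A(v)+2d_B(v)+d_T(v)}{c}\ge1,\qquad
\frac{d_A(v)+d_B(v)}{4}\ge1,\qquad
\frac{d_A(v)}{2}\ge1
\]
for $v$ in $A$, $B$, and $T$, respectively.
In the sum of these inequalities over $V(K)$, each edge $e$ of $K$ contributes exactly $w(e)$ to the left side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
If $G$ contains such a copy of $K^*_{c+1}$, then its $c+1$ branch vertices have distinct colors in every odd coloring of $G$.

Conversely, suppose $\chi_o(G)>c$, and define $H$ as above.
Edges of type $AT$ have weight $\frac{c+2}{2c}$, and all other edges have smaller weight because $c>4$.
By Claim~\ref{clm:weight} and the bound on $\mad(G)$,
\[
\sum_{e\in E(H)}w(e)\ge|V(H)|\ge\frac{c+2}{2c}\,|E(H)|.
\]
So every edge of $H$ has type $AT$, which means that $a=0$ in the proof of Theorem~\ref{thm:mad}.
That proof used $c\ge7$ only to obtain $a=0$, so it produces a copy of $K^*_{c+1}$.
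The subdividing vertices of this copy are enclosed by $S$ and have exactly two neighbors in $S$, so they have degree $2$ in $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Suppose $\chi_o(G)>6$, and define $H$ as above with $c=6$.
Embed a component $K$ of $H$ in the plane, say with $n$ vertices, $m$ edges, and $f$ faces.
Since $K$ has minimum degree at least $2$, every facial walk contains a cycle, so it is a $5$-cycle or has length at least $6$.

Give each edge $e$ the {\it value} $12(1-w(e))$.
Edges of types $AA$, $AB$, $BB$, $AT$ have values $8$, $5$, $6$, $4$, respectively.
We claim that the values along each facial walk sum to at least $24$.
This is clear for walks of length at least $6$.
A $5$-cycle cannot alternate between $A$ and $X$, so it has an edge of type $AA$ or $BB$.
In the first case the sum is at least $8+4\cdot4=24$.
In the second case the two adjacent edges of the cycle each have an end in $B$, so the sum is at least $6+2\cdot5+2\cdot4=24$.

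Each edge occurs twice in total on the facial walks, so Claim~\ref{clm:weight} gives
\[
24f\le24\sum_{e\in E(K)}(1-w(e))\le24(m-n).
\]
This contradicts Euler's formula $n-m+f=2$.
\end{proof}

\section{Further directions}\label{sec:future}

Theorem~\ref{thm:pcf} is also true for $c\in\{5,6\}$~\cite{CCKPpcf}.
We have not reproved these two cases, since Claim~\ref{clm:weight} depends on parity.

For $c=4$, Lemma~\ref{lem:key} remains valid, but $B$ may contain vertices of degree $2$, and the proof of Claim~\ref{clm:weight} breaks down.
In particular, we do not obtain the result of~\cite{CCKP} that graphs with maximum average degree less than $\frac{22}{9}$ and no induced $5$-cycle are odd $4$-colorable.
Further constraints on obstructions might be useful for the following question of Wang and Yang, who answered it positively with $\frac{22}{9}$ in place of $\frac83$.

\begin{question}[see \cite{WY}]
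If $\mad(G)<\frac83$ and $\chi_o(G)>4$, must $G$ have a non-trivial component in which every block is a $5$-cycle?
\end{question}

\begin{thebibliography}{99}

\bibitem{Brooks}
R.~L. Brooks.
On colouring the nodes of a network.
{\it Proc. Cambridge Philos. Soc.}, 37:194--197, 1941.

\bibitem{CCKP}
E.-K. Cho, I.~Choi, H.~Kwon, and B.~Park.
Odd coloring of sparse graphs and planar graphs.
arXiv:2202.11267.

\bibitem{CCKPpcf}
E.-K. Cho, I.~Choi, H.~Kwon, and B.~Park.
Proper conflict-free coloring of sparse graphs.
arXiv:2203.16390.

\bibitem{Cranston}
D.~W. Cranston.
Odd colorings of sparse graphs.
arXiv:2201.01455.

\bibitem{DOP}
T.~Dai, Q.~Ouyang, and F.~Pirot.
New bounds for odd colourings of graphs.
{\it Electron. J. Combin.}, 31(4):P4.57, 2024.

\bibitem{FLRS}
I.~Fabrici, B.~Lu\v zar, S.~Rindo\v sov\'a, and R.~Sot\'ak.
Proper conflict-free and unique-maximum colorings of planar graphs with respect to neighborhoods.
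{\it Discrete Appl. Math.}, 324:80--92, 2023.

\bibitem{Hick}
R.~Hickingbotham.
Odd colourings, conflict-free colourings and strong colouring numbers.
arXiv:2203.10402.

\bibitem{Liu}
C.-H. Liu.
Proper conflict-free list-coloring, odd minors, subdivisions, and layered treewidth.
arXiv:2203.12248.

\bibitem{PS}
M.~Petru\v sevski and R.~\v Skrekovski.
Colorings with neighborhood parity condition.
arXiv:2112.13710.

\bibitem{WY}
T.~Wang and X.~Yang.
On odd colorings of sparse graphs.
arXiv:2212.06563.

\end{thebibliography}

\end{document}
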